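\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Cb}{\mathcal{C}_{\rm b}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\Psym}{\P^{\rm (sym)}_{\m,N}}
\newcommand{\Isym}{I^{\rm (sym)}_{\m}}
\newcommand{\Jsym}{J^{\rm (sym)}_{\m}}

\begin{document}

\title[Symmetrised Brownian bridges and Sanov's theorem]
{Large deviations for symmetrised Brownian bridges\\ from a quotient of two Sanov probabilities}
\author{Claude}
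\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $N$ Brownian bridges in $\R^d$ whose starting points are i.i.d.\ and whose end points are a uniformly random rearrangement of the starting points. Adams and K\"onig proved a large deviations principle for the empirical measure of these paths. We give a short proof, based on one inequality that holds for every $N$: up to a factor three in the radius, the probability that the empirical path measure lies in a given ball is the quotient of two such probabilities for i.i.d.\ samples. Sanov's theorem evaluates both. The initial distribution is arbitrary. We also recover the principle for the mean of the occupation measures.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Fix $\beta>0$ and a probability measure $\m$ on $\R^d$. This note is about $N$ random paths $B^{(1)},\dots,B^{(N)}\colon[0,\beta]\to\R^d$ with joint law
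\begin{equation}\label{Psym}
\Psym=\frac1{N!}\sum_{\sigma\in\Sym_N}\int_{(\R^d)^N}\m(\dd x_1)\cdots\m(\dd x_N)\bigotimes_{i=1}^N\P^\beta_{x_i,x_{\sigma(i)}},
\end{equation}
where $\Sym_N$ is the symmetric group and $\P^\beta_{x,y}$ is the law of the Brownian bridge from $x$ to $y$ in time $\beta$. Measures of this kind arise in the Feynman--Kac description of Bosons at temperature $1/\beta$. The main theorem of Adams and K\"onig \cite[Theorem~1.1]{AK08} is a large deviations principle for the first of the two random measures
\begin{equation}\label{LNYN}
L_N=\frac1N\sum_{i=1}^N\delta_{B^{(i)}},\qquad
Y_N=\frac1N\sum_{i=1}^N\frac1\beta\int_0^\beta\delta_{B^{(i)}_s}\,\dd s,
\end{equation}
and their Theorem~1.2 treats the second.

We prove both theorems by a direct comparison with i.i.d.\ paths. We add to the model an independent copy of the sample of starting points. If the two samples have nearly the same empirical measure, then each bridge can be redirected to a point of the copy, with a small average displacement, and the redirected bridges are i.i.d. The copy is independent of $L_N$, so the probability of the constraint on it is a factor that can be divided out. This is Proposition~\ref{compare}.

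Let us compare this with earlier work. The proof in \cite{AK08} assumes that $\m$ has compact support. It partitions space, counts permutations by their transition numbers between cells, applies the G\"artner--Ellis theorem, and then removes the partition in the resulting variational formulas. Random walks are treated in \cite{AD08} and trapped bridges in \cite{AG24}.

The closest work, and the simplest earlier proof that we know, is due to Trashorras \cite{T08}. It has three stages. The first is a principle for the endpoint pairs when the starting points are deterministic. Both endpoints are resampled from these points and matched back to them; the argument needs an approximation lemma, a coupling for each of the two bounds, and a version of Sanov's theorem for $N$-dependent laws \cite{BJ88}. The second stage makes the starting points random by means of a theorem on mixtures of large deviation systems \cite{G96}. The third inserts the paths, using that theorem again together with a principle for independent, non-identically distributed bridges. Trashorras's result already dispenses with compact support. It also covers dependent starting points and more general bridge kernels, which we do not consider.

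We take from \cite{T08} the idea of coupling a uniform permutation to i.i.d.\ pairs through an optimal matching, with Birkhoff's theorem controlling the cost. The new step is to match with an independent copy of the random sample and then divide out the probability of that copy. All three stages are thereby replaced by one inequality. No conditional principle, mixture theorem, discretisation or G\"artner--Ellis theorem is needed, and the only large deviations principle that we quote is Sanov's theorem for a fixed law.

For points on a regular grid, the first stage of \cite{T08} is the large deviations principle for permutons. Other proofs of that case are in \cite{M16,KKRW20}, and in \cite{BDMW24}, where the permutation is read off from an i.i.d.\ planar sample.

The theorems are stated in Section~\ref{sec-results} and commented on in Section~\ref{sec-remarks}. Section~\ref{sec-ident} expresses the rate function through relative entropies, and Section~\ref{sec-proof} proves the two principles. The textbook facts that we use are stated as (A)--(E) in the Appendix.

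\subsection{Large deviations for $\Psym$}\label{sec-results}

For a Polish space $E$, let $\Mcal_1(E)$ be the space of Borel probability measures on $E$ with the weak topology, and let $\Cb(E)$ be the space of bounded continuous functions. We write $\langle f,\rho\rangle=\int f\,\dd\rho$, and $H(\cdot|\cdot)$ for relative entropy. Let $\Ccal$ be the space of continuous paths $[0,\beta]\to\R^d$ with the supremum norm. If a path $\omega$ has law $\mu\in\Mcal_1(\Ccal)$, then $\mu_s$ denotes the law of $\omega_s$ and $\mu_{0,\beta}$ that of $(\omega_0,\omega_\beta)$. Let $\Mcal_1^{\rm (s)}$ consist of those $q\in\Mcal_1(\R^d\times\R^d)$ whose two marginals agree; the common marginal is called $\overline q$.

The rate function of \cite{AK08} is
\begin{equation}\label{Isym}
\Isym(\mu)=\inf_{q\in\Mcal_1^{\rm (s)}}\big\{H(q|\overline q\otimes\m)+I^{(q)}(\mu)\big\},\qquad\mu\in\Mcal_1(\Ccal),
\end{equation}
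where
\begin{equation}\label{Iq}
I^{(q)}(\mu)=\sup_{\Phi\in\Cb(\Ccal)}\big\{\langle\Phi,\mu\rangle-\langle\widehat\Phi,q\rangle\big\},
\qquad\widehat\Phi(x,y)=\log\E^\beta_{x,y}\big[\e^{\Phi(B)}\big].
\end{equation}

\begin{theorem}[Large deviations for $L_N$]\label{main}
Let $\beta>0$ and $\m\in\Mcal_1(\R^d)$. The function $\Isym$ has compact level sets, and for all open $G$ and closed $F$ in $\Mcal_1(\Ccal)$,
\begin{align*}
\liminf_{N\to\infty}\frac1N\log\Psym(L_N\in G)&\ge-\inf_G\Isym,\\
\limsup_{N\to\infty}\frac1N\log\Psym(L_N\in F)&\le-\inf_F\Isym.
\end{align*}
\end{theorem}

Throughout, a \emph{large deviations principle} means these three assertions. For $f\in\Cb(\R^d)$ put $\Phi_f(\omega)=\int_0^\beta f(\omega_s)\,\dd s$, and for $p\in\Mcal_1(\R^d)$ put
\begin{equation}\label{Jsym}
\begin{aligned}
\Jsym(p)&=\inf_{q\in\Mcal_1^{\rm (s)}}\big\{H(q|\overline q\otimes\m)+J^{(q)}(p)\big\},\\
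J^{(q)}(p)&=\sup_{f\in\Cb(\R^d)}\big\{\beta\langle f,p\rangle-\langle\widehat\Phi_f,q\rangle\big\}.
\end{aligned}
\end{equation}

\begin{theorem}[Large deviations for $Y_N$]\label{main2}
Let $\beta>0$ and $\m\in\Mcal_1(\R^d)$. The laws of $Y_N$ under $\Psym$ obey a large deviations principle on $\Mcal_1(\R^d)$ with rate function $\Jsym$.
\end{theorem}

\subsection{Extensions and remarks}\label{sec-remarks}

We use a single property of the Brownian bridge: the bridge from $x$ to $y$ is a straight line plus a bridge from $0$ to $0$. Let $\Ccal_0=\{w\in\Ccal\colon w_0=w_\beta=0\}$ and $\W=\P^\beta_{0,0}\in\Mcal_1(\Ccal_0)$. From now on we identify $\R^d\times\R^d\times\Ccal_0$ with $\Ccal$ through the homeomorphism
\[
(x,y,w)\longmapsto\Big(\big(1-\tfrac s\beta\big)x+\tfrac s\beta\,y+w_s\Big)_{s\in[0,\beta]}.
\]
With this convention,
\begin{equation}\label{product}
\P^\beta_{x,y}=\delta_x\otimes\delta_y\otimes\W
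\qquad\text{and}\qquad
\|(x,y,w)-(x,y',w)\|=|y-y'|.
\end{equation}
Both theorems, with the same proofs, hold for any $\W\in\Mcal_1(\Ccal_0)$ if \eqref{product} is taken as the definition of $\P^\beta_{x,y}$.

Our reference measure is the law of a bridge whose two endpoints are independent with distribution $\m$,
\[
R=\m\otimes\m\otimes\W\in\Mcal_1(\Ccal).
\]

\section{Identification of $\Isym$}\label{sec-ident}

We show that $\Isym$ is a difference of two Sanov rate functions. The splitting of an entropy into an endpoint part and a bridge part is familiar from Schr\"odinger's problem; see \cite{F88,L14}.

\begin{lemma}\label{lem-Iq}
Let $q\in\Mcal_1(\R^d\times\R^d)$ and $\mu\in\Mcal_1(\Ccal)$. Then $I^{(q)}(\mu)=H(\mu|q\otimes\W)$ if $\mu_{0,\beta}=q$, and $I^{(q)}(\mu)=\infty$ otherwise.
\end{lemma}

\begin{proof}
If $\Phi(x,y,w)=g(x,y)$ with $g\in\Cb(\R^d\times\R^d)$, then $\widehat\Phi=g$. Hence $I^{(q)}(\mu)\ge\sup_g\langle g,\mu_{0,\beta}-q\rangle$, which is infinite unless $\mu_{0,\beta}=q$.

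Suppose that $\mu_{0,\beta}=q$, and let $\Phi\in\Cb(\Ccal)$. The function $\widehat\Phi(x,y)=\log\int\e^{\Phi(x,y,w)}\,\W(\dd w)$ is bounded, and it is continuous by dominated convergence. Regard it also as a function on $\Ccal$. Then $\e^{\Phi-\widehat\Phi}$ has integral one under $q\otimes\W$, and
\[
\langle\Phi,\mu\rangle-\log\langle\e^\Phi,q\otimes\W\rangle
\le\langle\Phi,\mu\rangle-\langle\widehat\Phi,q\rangle
=\langle\Phi-\widehat\Phi,\mu\rangle
\le H(\mu|q\otimes\W).
\]
The first inequality is Jensen's. The second is the variational formula \eqref{DV}, tested with $\Phi-\widehat\Phi$. By \eqref{DV} again, the supremum over $\Phi$ of the left-hand side equals the right-hand side.
\end{proof}

\begin{prop}\label{ident}
For $\mu\in\Mcal_1(\Ccal)$,
\[
\Isym(\mu)=
\begin{cases}
H(\mu|R)-H(\mu_0|\m)&\text{if $\mu_0=\mu_\beta$ and $H(\mu_0|\m)<\infty$,}\\
\infty&\text{otherwise.}
\end{cases}
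\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-Iq}, only $q=\mu_{0,\beta}$ can give a finite value in \eqref{Isym}. So $\Isym(\mu)=\infty$ if $\mu_0\ne\mu_\beta$. If $\mu_0=\mu_\beta=\nu$, then, with this $q$,
\[
\Isym(\mu)=H(q|\nu\otimes\m)+H(\mu|q\otimes\W).
\]
Two applications of the chain rule \eqref{chain} give
\[
H(\mu|R)=H(q|\m\otimes\m)+H(\mu|q\otimes\W)=H(\nu|\m)+\Isym(\mu),
\]
which settles the case $H(\nu|\m)<\infty$. The chain rule with the factors exchanged gives $H(q|\nu\otimes\m)=H(\nu|\m)+H(q|\nu\otimes\nu)$. Thus $H(\nu|\m)=\infty$ implies $\Isym(\mu)=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

For $u=(u_1,\dots,u_N)$ write $\ell(u)=\frac1N\sum_i\delta_{u_i}$. On $\Mcal_1(\R^d)$ and on $\Mcal_1(\Ccal)$ we use the metric
\begin{equation}\label{metric}
D(\rho,\rho')=\inf\big\{\E[\|U-V\|\wedge1]\colon U\text{ has law }\rho,\ V\text{ has law }\rho'\big\},
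\end{equation}
which induces the weak topology; see (A). Since $\omega\mapsto\omega_s$ is $1$-Lipschitz,
\begin{equation}\label{proj}
D(\mu_s,\mu'_s)\le D(\mu,\mu'),\qquad\mu,\mu'\in\Mcal_1(\Ccal),\ s\in[0,\beta].
\end{equation}
We say that random measures $Z_N$ have \emph{local rate} $c\in[0,\infty]$ at $\rho$ if
\[
\lim_{r\downarrow0}\liminf_{N\to\infty}\frac1N\log\P\big(D(Z_N,\rho)<r\big)
=\lim_{r\downarrow0}\limsup_{N\to\infty}\frac1N\log\P\big(D(Z_N,\rho)<r\big)=-c.
\]
By (C), it suffices to prove the following.

\begin{theorem}[Local form of Theorem~\ref{main}]\label{local}
Under $\Psym$,
\begin{enumerate}
\item[(i)] $(L_N)_N$ has local rate $\Isym(\mu)$ at every $\mu\in\Mcal_1(\Ccal)$;
\item[(ii)] $(L_N)_N$ is exponentially tight.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

For motivation, suppose that $\m$ has finite support. Draw $N$ independent paths from $R$, with starting points $X$ and end points $X'$. Conditionally on $\ell(X)=\ell(X')=\nu$, the vector $X'$ is a uniform rearrangement of $X$, as in the symmetrised model. The only difference is that the i.i.d.\ model has to produce the empirical measure $\nu$ twice, and the symmetrised model once. So we expect the rate $H(\mu|R)-H(\nu|\m)$ of Proposition~\ref{ident}. For general $\m$ the two empirical measures can only be required to be close, and an optimal matching takes the place of the exact rearrangement.

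\subsection{Proof of Theorem~\ref{local}(i)}\label{sec-local}

Fix $N$. Let $X$, $X'$, $W$ and $\sigma$ be independent, where $X$ and $X'$ have law $\m^{\otimes N}$, $W$ has law $\W^{\otimes N}$, and $\sigma$ is uniform on $\Sym_N$. By \eqref{product}, the paths
\[
B^{(i)}=(X_i,X_{\sigma(i)},W_i),\qquad i=1,\dots,N,
\]
have joint law $\Psym$. Their empirical measure $L_N$ is independent of $X'$, and
\begin{equation}\label{marg}
(L_N)_0=(L_N)_\beta=\ell(X).
\end{equation}
For $\mu\in\Mcal_1(\Ccal)$ and $r>0$ put
\begin{align*}
a_N(r)&=\Psym\big(D(L_N,\mu)<r\big),\\
b_N(r)&=\m^{\otimes N}\big(\{x\in(\R^d)^N\colon D(\ell(x),\mu_0)<r\}\big),\\
c_N(r)&=R^{\otimes N}\big(\{\omega\in\Ccal^N\colon D(\ell(\omega),\mu)<r\}\big).
\end{align*}

\begin{prop}[Comparison]\label{compare}
If $\mu_0=\mu_\beta$, then for all $N\in\N$ and $r>0$,
\begin{equation}\label{sandwich}
c_N(r/3)\le a_N(r)\,b_N(r)\le c_N(3r).
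\end{equation}
\end{prop}

\begin{proof}
By \eqref{matching} there is a permutation $\tau$ with
\[
\frac1N\sum_{j=1}^N|X_j-X'_{\tau(j)}|\wedge1=D\big(\ell(X),\ell(X')\big).
\]
Take the lexicographically first one, so that $\tau$ is a measurable function of $(X,X')$. Redirect the bridges by putting
\[
\widetilde B^{(i)}=(X_i,X'_{\tau(\sigma(i))},W_i),\qquad
\widetilde L_N=\frac1N\sum_{i=1}^N\delta_{\widetilde B^{(i)}}.
\]
Given $(X,X',W)$, the permutation $\tau\circ\sigma$ is uniform. It is therefore independent of $(X,X',W)$. For each fixed $\pi\in\Sym_N$, the triples $(X_i,X'_{\pi(i)},W_i)$ are i.i.d.\ with law $R$. Hence the $\widetilde B^{(i)}$ are i.i.d.\ with law $R$.

Pairing $B^{(i)}$ with $\widetilde B^{(i)}$, using \eqref{product} and substituting $j=\sigma(i)$, we get
\begin{equation}\label{close}
D(L_N,\widetilde L_N)\le\frac1N\sum_{i=1}^N|X_{\sigma(i)}-X'_{\tau(\sigma(i))}|\wedge1
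=D\big(\ell(X),\ell(X')\big).
\end{equation}
Put $\nu=\mu_0=\mu_\beta$ and
\[
A=\big\{D(L_N,\mu)<r\big\}\cap\big\{D(\ell(X'),\nu)<r\big\}.
\]
Since $L_N$ and $X'$ are independent, $\P(A)=a_N(r)b_N(r)$. So it suffices to show that
\[
\big\{D(\widetilde L_N,\mu)<r/3\big\}\subset A\subset\big\{D(\widetilde L_N,\mu)<3r\big\}.
\]

Suppose that $D(\widetilde L_N,\mu)<r/3$. The marginals of $\widetilde L_N$ at times $0$ and $\beta$ are $\ell(X)$ and $\ell(X')$. By \eqref{proj}, both are at distance less than $r/3$ from $\nu$. Then \eqref{close} gives $D(L_N,\widetilde L_N)<2r/3$, so $D(L_N,\mu)<r$ and $A$ occurs.

Suppose that $A$ occurs. By \eqref{proj} and \eqref{marg}, $D(\ell(X),\nu)<r$. Since also $D(\ell(X'),\nu)<r$, \eqref{close} gives $D(L_N,\widetilde L_N)<2r$, and so $D(\widetilde L_N,\mu)<3r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(i)]
We check that the local rate is the function in Proposition~\ref{ident}. By Sanov's theorem (D) and by (C), the local rates belonging to $b_N$ and $c_N$ are $H(\mu_0|\m)$ and $H(\mu|R)$.

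If $\mu_0\ne\mu_\beta$, then \eqref{proj} and \eqref{marg} show that $a_N(r)=0$ whenever $2r\le D(\mu_0,\mu_\beta)$. So the local rate of $(L_N)_N$ at $\mu$ is infinite. The same two relations give $a_N(r)\le b_N(r)$ for every $\mu$, so it is also infinite if $H(\mu_0|\m)=\infty$.

Now let $\mu_0=\mu_\beta$ and $H(\mu_0|\m)<\infty$. For each $r>0$, all limit points of $\frac1N\log b_N(r)$ lie in the bounded interval $[-H(\mu_0|\m),0]$. Thus we may divide \eqref{sandwich} by $b_N(r)$ for large $N$, and
\begin{align*}
\liminf_{N\to\infty}\tfrac1N\log a_N(r)&\ge\liminf_{N\to\infty}\tfrac1N\log c_N(r/3)-\limsup_{N\to\infty}\tfrac1N\log b_N(r),\\
\limsup_{N\to\infty}\tfrac1N\log a_N(r)&\le\limsup_{N\to\infty}\tfrac1N\log c_N(3r)-\liminf_{N\to\infty}\tfrac1N\log b_N(r).
\end{align*}
As $r\downarrow0$, both right-hand sides tend to $-H(\mu|R)+H(\mu_0|\m)$, whether or not $H(\mu|R)$ is finite.
\end{proof}

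\subsection{Exponential tightness}

\begin{proof}[Proof of Theorem~\ref{local}(ii)]
In the construction of Section~\ref{sec-local}, the three marginals of $L_N$ on $\R^d\times\R^d\times\Ccal_0$ are $\ell(X)$, $\ell(X)$ and $\ell(W)$. Given $M>0$, (D) provides compact sets $K\subset\Mcal_1(\R^d)$ and $K'\subset\Mcal_1(\Ccal_0)$ such that $\P(\ell(X)\notin K)$ and $\P(\ell(W)\notin K')$ are at most $\e^{-MN}$ for large $N$. Let $\mathcal K$ be the set of those $\mu\in\Mcal_1(\Ccal)$ whose three marginals lie in $K$, $K$ and $K'$, respectively. Then $\P(L_N\notin\mathcal K)\le2\e^{-MN}$ for large $N$.

The set $\mathcal K$ is closed. It is also tight, because $K$ and $K'$ are tight by Prohorov's theorem and products of compact sets are compact. Hence $\mathcal K$ is compact.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{main2}}

As in \cite{AK08}, we start from $Y_N=\Psi(L_N)$, where $\Psi(\mu)=\frac1\beta\int_0^\beta\mu_s\,\dd s$. The map $\Psi$ is affine, and it is continuous because $\beta\langle f,\Psi(\mu)\rangle=\langle\Phi_f,\mu\rangle$ and $\Phi_f\in\Cb(\Ccal)$. By the contraction principle in (E), $(Y_N)_N$ obeys a large deviations principle with rate function
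\[
p\mapsto\inf_{q\in\Mcal_1^{\rm (s)}}\big\{H(q|\overline q\otimes\m)+\widetilde J^{(q)}(p)\big\},
\qquad\text{where }\widetilde J^{(q)}(p)=\inf_{\mu\colon\Psi(\mu)=p}I^{(q)}(\mu).
\]
It remains to show that $\widetilde J^{(q)}=J^{(q)}$. In \cite{AK08} this is done through an auxiliary large deviations principle. With Lemma~\ref{lem-Iq}, convex duality is enough.

By that lemma and (B), $I^{(q)}$ is convex with compact level sets. Hence $\widetilde J^{(q)}$ is convex, and its level sets are compact, being the images under $\Psi$ of those of $I^{(q)}$. For $f\in\Cb(\R^d)$ we claim that
\[
\sup_p\big\{\beta\langle f,p\rangle-\widetilde J^{(q)}(p)\big\}
=\sup_\mu\big\{\langle\Phi_f,\mu\rangle-I^{(q)}(\mu)\big\}
=\langle\widehat\Phi_f,q\rangle.
\]
The first equality follows from the definition of $\widetilde J^{(q)}$. In the second, `$\le$' follows from \eqref{Iq}. Equality is attained by the measure $\mu$ with density $\e^{\Phi_f-\widehat\Phi_f}$ with respect to $q\otimes\W$: it has $\mu_{0,\beta}=q$, so Lemma~\ref{lem-Iq} gives $I^{(q)}(\mu)=\langle\Phi_f,\mu\rangle-\langle\widehat\Phi_f,q\rangle$. The duality lemma in (E) now yields
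\[
\widetilde J^{(q)}(p)=\sup_{f\in\Cb(\R^d)}\big\{\beta\langle f,p\rangle-\langle\widehat\Phi_f,q\rangle\big\}=J^{(q)}(p),
\]
which proves Theorem~\ref{main2}.\qed

\section{Appendix: standard facts}

Below, $E$ and $E'$ are Polish spaces.

\medskip\noindent\textbf{(A) The metric.}
If $E$ is a separable Banach space, then \eqref{metric} is a metric for the weak topology on $\Mcal_1(E)$ \cite[Corollary~6.13]{V09}. For $u,v\in E^N$,
\begin{equation}\label{matching}
D\big(\ell(u),\ell(v)\big)=\min_{\tau\in\Sym_N}\frac1N\sum_{j=1}^N\|u_j-v_{\tau(j)}\|\wedge1.
\end{equation}
Indeed, the couplings of $\ell(u)$ and $\ell(v)$ are the measures $\frac1N\sum_{j,k}t_{jk}\delta_{(u_j,v_k)}$ with $(t_{jk})$ doubly stochastic; at a repeated point, share the mass equally among its indices. The cost is linear in $(t_{jk})$, and by Birkhoff's theorem every doubly stochastic matrix is a convex combination of permutation matrices.

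\medskip\noindent\textbf{(B) Relative entropy.}
For $\rho,\alpha\in\Mcal_1(E)$, let $H(\rho|\alpha)=\int\log\frac{\dd\rho}{\dd\alpha}\,\dd\rho$ if $\rho\ll\alpha$, and $H(\rho|\alpha)=\infty$ otherwise. The function $H(\cdot|\alpha)$ is nonnegative and convex, has compact level sets, and satisfies
\begin{equation}\label{DV}
H(\rho|\alpha)=\sup_{f\in\Cb(E)}\big\{\langle f,\rho\rangle-\log\langle\e^f,\alpha\rangle\big\};
\end{equation}
see \cite[Lemmas~6.2.12 and 6.2.13]{DZ98}. If $\gamma\in\Mcal_1(E\times E')$ has first marginal $\gamma_1$ and $\alpha'\in\Mcal_1(E')$, then the chain rule \cite[Theorem~D.13]{DZ98} gives the following identity in $[0,\infty]$:
\begin{equation}\label{chain}
H(\gamma|\alpha\otimes\alpha')=H(\gamma_1|\alpha)+H(\gamma|\gamma_1\otimes\alpha').
\end{equation}

\medskip\noindent\textbf{(C) Local rates.}
Random elements $Z_N$ of a metric space are \emph{exponentially tight} if for every $M>0$ there is a compact set $K$ with $\P(Z_N\notin K)\le\e^{-MN}$ for all large $N$. If $(Z_N)_N$ obeys a large deviations principle with rate function $I$, then it has local rate $I(z)$ at every $z$ \cite[Theorem~4.1.18]{DZ98}. Conversely, if it has local rate $I(z)$ at every $z$ and is exponentially tight, then it obeys a large deviations principle with rate function $I$, including the compactness of level sets \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ98}.

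\medskip\noindent\textbf{(D) Sanov's theorem.}
The empirical measures of $N$ i.i.d.\ variables with a fixed law $\alpha\in\Mcal_1(E)$ are exponentially tight and obey a large deviations principle on $\Mcal_1(E)$ with rate function $H(\cdot|\alpha)$ \cite[Lemma~6.2.6 and Theorem~6.2.10]{DZ98}.

\medskip\noindent\textbf{(E) Contraction and duality} (used only for Theorem~\ref{main2}).
If $(Z_N)_N$ obeys a large deviations principle with rate function $I$ and $\Psi$ is a continuous map into a metric space, then $(\Psi(Z_N))_N$ obeys one with rate function $p\mapsto\inf_{\Psi^{-1}(p)}I$ \cite[Theorem~4.2.1]{DZ98}. If $J\colon\Mcal_1(E)\to[0,\infty]$ is convex with compact level sets and is not identically infinite, then
\[
J(p)=\sup_{f\in\Cb(E)}\Big\{\langle f,p\rangle-\sup_{p'\in\Mcal_1(E)}\big[\langle f,p'\rangle-J(p')\big]\Big\}.
\]
This is \cite[Lemma~4.5.8]{DZ98} in the space of finite signed measures paired with $\Cb(E)$, with $J$ extended by $\infty$.

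\end{document}
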